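# Galois correspondences for noncommutative polynomials and noncommutative differential polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all algebraic extensions of the skew-field of noncommutative symmetric functions inside the free skew-field of $n$ roots. They correspond to the topologies on $n$ points. For the generic differential polynomial of order $n$, the analogous extensions correspond to the associative algebras of $n\times n$ matrices. The method also gives finiteness theorems for arbitrary subfields of a free skew-field.

## Introduction

Let $x_1,\dots,x_n$ be the generators of a free skew-field $F$ over a field $k$. They are right roots of a unique polynomial $P(t)=t^n+a_1t^{n-1}+\dots+a_n$. Let $K$ be the skew-field generated by its coefficients. Galois theory begins with two problems: a) to recognize the rational functions of the roots that lie in $K$, and b) to find all fields between $K$ and $F$ that can be reached by solving equations. For commuting roots both are settled by the subgroups of $S_n$.

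For noncommuting roots, the first problem has been studied for polynomial expressions. For $A\subseteq[n]=\{1,\dots,n\}$ let $P_A$ be the monic polynomial of degree $|A|$ with right roots $x_i$, $i\in A$. Gelfand and Retakh [GR] constructed *pseudo-roots* $x_{A,i}$ with $P_{A\cup i}=(t-x_{A,i})P_A$. In particular,
$$P(t)=(t-y_n)\cdots(t-y_1),\qquad y_l=x_{[l-1],l}.$$
R. Wilson [WR] proved that a polynomial in the $y_l$ which is symmetric in the $x_i$ is a polynomial in the $a_i$. Gelfand, Retakh and Wilson [GRW] introduced the quadratic algebra $Q_n$ of all pseudo-roots and suggested regarding it as an extension of Galois type. The second problem lies outside the usual Galois theory of division rings: for $n\ge2$ the dimension of $F$ over $K$ is infinite, and $K\ne F^{S_n}$.

Here we solve both problems. Call $E$ *algebraic* over $K$ if every derivation $E\to E\otimes_kE$ vanishing on $K$ is zero. This holds, for instance, if $E$ is obtained by successively adjoining solutions of nontrivial equations $\sum c_0zc_1\cdots zc_m=0$. Our main result, Theorem 2.1.1, is a bijection
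$$\{\text{algebraic extensions of }K\text{ in }F\}\longleftrightarrow\{\text{topologies on }[n]\}.\tag{0.1}$$
These extensions are exactly the intermediate skew-fields with $n$ generators, and each is the common kernel of certain divided differences. It follows that a symmetric rational function of the roots either lies in $K$ or satisfies no equation at all over $K$.

Now let $L=D^n+a_1D^{n-1}+\dots+a_n$ be the differential polynomial with $n$ free solutions. For the differential skew-fields between its coefficients and its solutions, Theorem 3.1.1 gives a bijection
$$\{\text{differentially algebraic extensions}\}\longleftrightarrow\{\text{subalgebras of }M_n(k)\},\tag{0.2}$$
where subalgebras need not contain $1$. Ideals take the place of normal subgroups. If $k$ is algebraically closed, every such extension has $n$ differential generators. For the triangular matrices they are the Miura variables of [EGR]. Both correspondences concern generic equations, and both hold in every characteristic.

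Underlying them is a theorem about an arbitrary finitely generated subfield of a free skew-field: all its algebraic extensions are determined by the linear relations among one finite set of elements (Theorem 1.3.1). We also prove that every ascending sequence of $m$-generated subfields of a free skew-field is stationary (Theorem 1.4.1). Finally, Theorem 2.4.1 proves the rational closure conjecture [GRW, Conjecture 1.5.3] for the image of $Q_n$ in $F$, where rational expressions are evaluated.

The theorems of Section 1 are analogues of those of Takahasi and Higman on free groups [T, KM, MVW], and our frames are a linear version of Stallings graphs [St]. The group-theoretic proofs use the freeness of subgroups, and Derksen and Volčič [DV] showed that its analogue for subfields is false. They also generated subfields of finite index by coefficients of linear relations; Proposition 1.3.2 carries that idea to infinite index. The study of skew-fields through their universal derivations goes back to [Sw, BD, Sc]. For double derivations see [Vo, VdB]. The lattice of the $P_A$ is treated in [LL], and its sublattices occur in [RS]. G. Wilson [WG] explained the commutative Miura map by differential Galois theory. Associative algebras appear as noncommutative counterparts of groups in [BH, Fr].

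Throughout, rings are $k$-algebras, maps are $k$-linear, $k$ acts centrally on bimodules, and $\otimes=\otimes_k$. A *subfield* is a skew subfield containing $k$.

## 1. Algebraic extensions inside a free skew-field

### 1.1. Derivations

In Section 1, $F$ is the free skew-field on an arbitrary set $X$. An $F$-bimodule is a left module over $F^e=F\otimes F^{op}$, with $(a\otimes b)\cdot\nu=a\nu b$. We regard $F\otimes F$ as the left regular module. Two known facts will be used.

**(F1)** $F$ is obtained from $k\langle X\rangle$ by universally inverting all full matrices [C, Chapter 7].

**(F2)** $F$ embeds in the Malcev–Neumann skew-field $k((G))$ of the ordered free group $G$ on $X$, each generator going to itself [L].

Apply (F1) to the ring $F\oplus N$ with $N^2=0$. It shows that every map from $X$ to an $F$-bimodule $N$ extends uniquely to a derivation $F\to N$. The universal derivation is
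$$d:F\to\Omega=\ker(F\otimes F\to F),\qquad df=f\otimes1-1\otimes f.$$
Thus $\Omega$ is a free $F^e$-module with basis $dx$, $x\in X$. We write $df=\sum_x\partial_xf\cdot dx$; the maps $\partial_x:F\to F\otimes F$ are derivations.

By (F2), distinct generators are not conjugate in $F$, since their leading terms are not conjugate in $G$. Also, $F^e$ embeds in the skew-field
$$\Gamma=k((G\times G^{op})),$$
formed with the lexicographic order. The tensor $f\otimes g$ goes to the series whose coefficient at $(u,v)$ is $f(u)g(v)$. In particular $F^e$ is a domain.

**Lemma 1.1.1.** *An element $f$ lies in a subfield $E$ if and only if it is killed by every derivation of $F$ into an $F$-bimodule that vanishes on $E$.*

*Proof.* Consider $f\mapsto f\otimes1-1\otimes f\in F\otimes_EF$. If $f\notin E$, then $1$ and $f$ are right independent over $E$, so the image of $f$ is nonzero. ∎

### 1.2. Algebraic extensions

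**Definition 1.2.1.** Let $K\subseteq E$ be subfields of $F$. We say that $E$ is *algebraic* over $K$ if every derivation $E\to E\otimes E$ vanishing on $K$ is zero.

The same then holds for derivations into any free $E$-bimodule. The tensor product of a left $E$-space and a right $E$-space is such a bimodule.

**Proposition 1.2.2.** *(a) If $E$ is algebraic over $K$ and $E_1$ is algebraic over $E$, then $E_1$ is algebraic over $K$.*

*(b) If $f\in F$ is a zero of a nonzero element of the free product $K\langle z\rangle=K*_kk[z]$, then $K(f)$ is algebraic over $K$.*

In case (b) we say that $f$ *satisfies an equation* over $K$.

*Proof.* Part (a) holds because $E_1\otimes E_1$ is a free $E$-bimodule.

For (b), choose $p\ne0$ of least degree $m\geq1$ with $p(f)=0$. Let $\partial:K\langle z\rangle\to K\langle z\rangle^{\otimes2}$ be the derivation with $\partial K=0$ and $\partial z=1\otimes1$. Then $\partial p\ne0$, since multiplying out its component of bidegree $(0,m-1)$ gives the top component of $p$. Both tensor factors of $\partial p$ have degree less than $m$, and evaluation at $f$ is injective in those degrees. So $J=(\partial p)(f)\neq0$. A derivation $\theta$ as in Definition 1.2.1 satisfies $J\cdot\theta f=0$. Since $F^e$ is a domain, $\theta f=0$. ∎

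**Lemma 1.2.3.** *Let $E$ be algebraic over $K$, let $M\subseteq F$ be a left $E$-subspace, and let $\theta:E\to F\otimes F$ be a derivation. If $\theta K\subseteq M\otimes F$, then $\theta E\subseteq M\otimes F$.*

*Proof.* The induced derivation into the free $E$-bimodule $(F/M)\otimes F$ vanishes on $K$. ∎

### 1.3. Algebraic extensions and linear relations

**Theorem 1.3.1.** *Let $K$ be a finitely generated subfield of $F$. There are $v_1,\dots,v_r\in F$ with the following property. Let $E\subseteq F$ be algebraic over $K$, and expand the $v_i$ in a left basis of $\sum Ev_i$ chosen from among them. Then the coefficients generate $E$.*

*Every such $E$ is generated by at most $r^2/4$ elements, and a chain of algebraic extensions of $K$ in $F$ has at most $r$ members.*

The proof rests on the next proposition. A *frame* is a family $S=(S_x)_{x\in X}$ of $k$-subspaces of $F$. It is *finite* if $\sum\dim S_x<\infty$. Put
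$$\bar S=k+\sum_x(S_x+S_xx).$$
We say that $S$ *carries* a subfield $E$ if $\partial_xE\subseteq ES_x\otimes F$ for all $x$. By the Leibniz rule it suffices to check this on generators of $E$.

**Proposition 1.3.2.** *Suppose that $S$ carries $E$. If $E_0\subseteq E$ is a subfield and $E\otimes_{E_0}E_0\bar S\to F$ is injective, then $E_0=E$.*

*Proof.* Consider the bimodule
$$H(E)=(E\bar S\otimes F)\Big/\sum_x(ES_x\otimes F)\cdot dx,$$
and define $H(E_0)$ likewise. The injectivity assumption gives $H(E)=E\otimes_{E_0}H(E_0)$. The class $h$ of $1\otimes1$ in $H(E_0)$ is nonzero, because multiplication induces a map $H(E_0)\to F$ sending $h$ to $1$.

Let $f\in E$. Since $S$ carries $E$, the class of $df$ in $H(E)$ is zero. Thus $f\otimes h=1\otimes hf$ in $E\otimes_{E_0}H(E_0)$. If $1$ and $f$ were right independent over $E_0$, this would force $h=0$. So $f\in E_0$. ∎

*Proof of Theorem 1.3.1.* Choose a finite frame $S$ such that $\partial_xz\in S_x\otimes F$ for all $x$ and all $z$ in a finite generating set of $K$. It carries $K$. By Lemma 1.2.3 with $M=ES_x$, it carries every algebraic extension $E$ of $K$.

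Let $v_1,\dots,v_r$ be a $k$-basis of $\bar S$, and let $s=\dim_EE\bar S$. Proposition 1.3.2 applies to the subfield generated by the $s(r-s)$ coefficients of the expansions, so this subfield is $E$. The proposition also shows that $s$ strictly decreases when $E$ strictly increases. Since $1\le s\le r$, the bound on chains follows. ∎

**Remark.** In contrast with free groups, there may be infinitely many algebraic extensions. Let $X=\{x,y,z,w\}$, and let $K$ be generated by $x$, $y$, $xz-zy$, $xw-wy$. The fields $K(z+cw)$, $c\in k$, are algebraic over $K$. To see that they are distinct, take the bimodule with one generator $e$ and one relation $xe=ey$. The derivation $x,y\mapsto0$, $z\mapsto-ce$, $w\mapsto e$ kills $K(z+c_1w)$ only for $c_1=c$.

### 1.4. Rank and chains of subfields

The derivations from a subfield $E$ to $\Gamma$ form a right $\Gamma$-space $\operatorname{Der}(E,\Gamma)$. Call its dimension the *rank* of $E$, written $\operatorname{rk}E$. A subfield with $m$ generators has rank at most $m$.

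**Theorem 1.4.1.** *(a) A subfield of $F$ is finitely generated if and only if its rank is finite.*

*(b) The union and the intersection of a nonempty chain of subfields of rank at most $m$ have rank at most $m$.*

*In particular, an ascending sequence of subfields of $F$, each generated by at most $m$ elements, is stationary.*

We derive this from a formula for the rank. Call a finite frame *closed* if $\partial_x\bar S\subseteq S_x\otimes F$ for all $x$. The sum of two closed frames is closed.

**Lemma 1.4.2.** *For every $f\in F$ there is a closed frame $S$ with $\partial_xf\in S_x\otimes F$ for all $x$.*

*Proof.* We have $(\partial_y\otimes1)\partial_x=(1\otimes\partial_x)\partial_y$, because the difference is a derivation $F\to F^{\otimes3}$ vanishing on $X$. Write $\partial_xf=\sum a_s\otimes b_s$ with the $b_s$ independent over $k$, and let $S_x$ be the span of the $a_s$. The identity gives $\partial_ya_s\in S_y\otimes F$. Then also $\partial_y(a_sx)=(\partial_ya_s)x+\delta_{xy}\,a_s\otimes1$ lies in $S_y\otimes F$. ∎

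**Proposition 1.4.3.** *For a subfield $E$ put*
$$\beta(E,S)=1+\sum_x\dim_EES_x-\dim_EE\bar S.$$
*Then $\operatorname{rk}E$ is the supremum of $\beta(E,S)$ over all closed frames $S$. If it is finite, some closed frame carries $E$.*

*Proof.* Let $\Lambda=E\otimes F^{op}$ and $\Pi=\Omega\cap(E\otimes F)$. The module $\Pi$ is induced from $\ker(E\otimes E\to E)$, the target of the universal derivation of $E$. Hence $\operatorname{Der}(E,\Gamma)$ is dual to $\Gamma\otimes_\Lambda\Pi$.

For a closed frame $S$ consider the free $\Lambda$-modules
$$C_1(S)=\bigoplus_x(ES_x\otimes F)\cdot dx\subseteq E\bar S\otimes F,\qquad C_0(S)=(E\bar S/E)\otimes F.$$
The natural map $C_1(S)\to C_0(S)$ is onto: for $s\in\bar S$, the element $ds$ lies in $C_1(S)$ and maps to the class of $s\otimes1$. Its kernel $\Pi(S)=C_1(S)\cap\Pi$ is therefore projective, and $\dim\Gamma\otimes_\Lambda\Pi(S)=\beta(E,S)$.

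Let $S\subseteq T$ be closed frames. By the snake lemma, $\Pi(T)/\Pi(S)$ is the kernel of the surjection $C_1(T)/C_1(S)\to C_0(T)/C_0(S)$. Both quotients are free, so this kernel is projective. Thus $\Pi(S)$ is a direct summand of $\Pi(T)$. Since $\Lambda\subseteq\Gamma$, a nonzero projective module stays nonzero over $\Gamma$. Hence $\beta(E,S)\le\beta(E,T)$, with equality only if $\Pi(S)=\Pi(T)$.

The elements $df$, $f\in E$, generate $\Pi$. By Lemma 1.4.2, $\Pi$ is the directed union of the $\Pi(S)$, and the formula follows. If the supremum is finite and attained at $S$, then $\Pi=\Pi(S)$, so $S$ carries $E$. ∎

*Proof of Theorem 1.4.1.* A subfield carried by a finite frame is finitely generated, by Proposition 1.3.2. This gives (a).

Let $E$ be the union or the intersection of a chain $(E_i)$, and let $V\subseteq F$ be a finite-dimensional $k$-space. For the union, $\dim_EEV=\dim_{E_i}E_iV$ for all sufficiently large $E_i$. For the intersection, choose $E_i$ with $\dim_{E_i}E_iV$ maximal, and choose a basis of $E_iV$ inside $V$. It remains a basis for all smaller members of the chain. The coefficients of elements of $V$ in this basis are unique, so they lie in $E$. Thus the dimensions agree for all sufficiently small $E_i$.

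For each closed frame $S$ we therefore have $\beta(E,S)=\beta(E_i,S)\le m$ for some $i$. This proves (b). The last assertion follows because the union is finitely generated. ∎

## 2. The Galois correspondence for noncommutative polynomials

### 2.1. Subfields associated with topologies

Now let $X=\{x_1,\dots,x_n\}$ and let $t$ be a central variable. For $Q=\sum q_mt^m$ put $Q(x)=\sum q_mx^m$. This is the remainder of $Q$ modulo $F[t](t-x)$.

The simple modules $F[t]/F[t](t-x_i)$ are pairwise nonisomorphic, because the $x_i$ are pairwise nonconjugate. The submodules of their direct sum are therefore the partial sums. Hence, for $A\subseteq[n]$, the map $Q\mapsto(Q(x_i))_{i\in A}$ is onto $F^A$. Its kernel is $F[t]P_A$, with $P_A$ monic of degree $|A|$. We obtain these standard facts (compare [LL]):

i) The Vandermonde matrix $(x_i^m)$, $0\le m<|A|$, $i\in A$, is invertible. Also $P_A(x_i)\ne0$ for $i\notin A$.

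ii) The $P_A$ are all the monic right divisors of $P=P_{[n]}$. The intersection and the sum of $F[t]P_A$ and $F[t]P_B$ are generated by $P_{A\cup B}$ and $P_{A\cap B}$ respectively.

iii) For $i\notin A$ we have $P_{A\cup i}=(t-x_{A,i})P_A$, where $x_{A,i}=P_A(x_i)\,x_i\,P_A(x_i)^{-1}$.

Let $K$ be generated by the coefficients of $P$. For a subfield $E$ put
$$\mathcal T(E)=\{A\subseteq[n]\mid P_A\in E[t]\}.$$
Sums and intersections of left ideals commute with extension of scalars from $E$ to $F$. So $\mathcal T(E)$ is closed under unions and intersections. If $K\subseteq E$, it is a topology on $[n]$. Conversely, for a topology $\mathcal T$, let $F_{\mathcal T}$ be the subfield generated by the coefficients of all $P_A$ with $A\in\mathcal T$.

**Theorem 2.1.1.** *Every subfield $E$ with $K\subseteq E\subseteq F$ has rank at least $n$. The following conditions are equivalent:*

*(a) $E$ is algebraic over $K$;*

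*(b) $E=F_{\mathcal T}$ for a topology $\mathcal T$ on $[n]$;*

*(c) $E$ is generated over $k$ by $n$ elements;*

*(d) $\operatorname{rk}E=n$.*

*The maps $E\mapsto\mathcal T(E)$ and $\mathcal T\mapsto F_{\mathcal T}$ are mutually inverse, inclusion-preserving bijections between these subfields and the topologies on $[n]$. Moreover, $F_{\mathcal T_1}\cap F_{\mathcal T_2}=F_{\mathcal T_1\cap\mathcal T_2}$.*

The proof is given in Section 2.3.

**Example.** For $n=2$ the algebraic extensions are $K$, $K(x_1)$, $K(x_2)$ and $F$. There are $29$ of them for $n=3$ and $355$ for $n=4$. The chain $\mathcal C=\{\emptyset,[1],\dots,[n]\}$ corresponds to the subfield generated by $y_1,\dots,y_n$.

**Corollary 2.1.2.** *Let $f\in F$ be fixed by a transitive subgroup $H\subseteq S_n$. Then $f\in K$ in each of the following cases:*

*(a) $f$ satisfies an equation over $K$;*

*(b) $f$ is a rational function of $y_1,\dots,y_n$.*

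*Proof.* We have $\sigma P_A=P_{\sigma A}$ for $\sigma\in S_n$. In case (a), $K(f)=F_{\mathcal T}$ is fixed pointwise by $H$. So every open set is $H$-stable, and $\mathcal T=\{\emptyset,[n]\}$. In case (b), $f\in F_{\mathcal T}$ for $\mathcal T=\bigcap_{\sigma\in H}\sigma\mathcal C$. As $\mathcal C$ has one set of each size, the sets in $\mathcal T$ are again $H$-stable. ∎

Part (b) extends the theorem of [WR] from polynomials to rational functions. Part (a) shows that the classical resolvents, such as the cubic resolvent of a quartic, have no noncommutative analogues.

### 2.2. Divided differences

Let $\Delta_j:F\to F\otimes F$ be the derivation with
$$\Delta_jx_j=dx_j,\qquad\Delta_jx_i=0\quad(i\ne j).$$
Let $T_{ij}=F\otimes_{k(t)}F$, where $t$ acts on the first factor by right multiplication by $x_i$ and on the second by left multiplication by $x_j$. This is the bimodule with one generator $e=1\otimes1$ and one relation $x_ie=ex_j$.

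The *divided difference* $\Delta_{ij}:F\to T_{ij}$ is $\Delta_j$ followed by the projection onto $T_{ij}$. Thus $\Delta_{ij}x_j=(x_j-x_i)e$. In particular $\Delta_{jj}=0$.

**Lemma 2.2.1.** *Let $P_A=\sum p_mt^m$. If $j\notin A$, then all $\Delta_jp_m$ vanish. If $j\in A$, then*
$$\Delta_jp_m=\sum_lp_l\otimes x_j^lw_m\qquad(0\le m<|A|),\tag{2.1}$$
*where $\sum w_mt^m=P_{A\setminus j}(x_j)^{-1}P_{A\setminus j}$, so that $w_{|A|-1}\ne0$. Consequently $\Delta_{ij}$ fails to kill the coefficients of $P_A$ exactly when $j\in A$ and $i\notin A$.*

*Proof.* Apply $\Delta_j$ to $\sum p_mx_i^m=0$ for $i\in A$. Since $\Delta_j(x_j^l)=x_j^l\otimes1-1\otimes x_j^l$, we obtain
$$\sum_{m<|A|}(\Delta_jp_m)x_i^m=\delta_{ij}\sum_lp_l\otimes x_j^l.$$
By i) this system has a unique solution, and the stated values solve it. For $j\in A$, projecting (2.1) gives $\Delta_{ij}p_m=P_A(x_i)\,e\,w_m$. ∎

For a topology on $[n]$, let $U_j$ denote the smallest open set containing $j$.

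**Proposition 2.2.2.** *(a) Every derivation $\theta:F\to N$ vanishing on $F_{\mathcal T}$ has the form $\sum_j\sum_{i\in U_j\setminus j}\varphi_{ij}\Delta_{ij}$, with bimodule maps $\varphi_{ij}:T_{ij}\to N$.*

*(b) $F_{\mathcal T}$ is the common kernel of the $\Delta_{ij}$ with $i\in U_j$. In particular, $K$ is the common kernel of all $\Delta_{ij}$.*

*(c) $\mathcal T(F_{\mathcal T})=\mathcal T$.*

*Proof.* (a) Fix $j$ and put $A=U_j$. By i) there are $\nu_i\in N$, $i\in A$, with
$$\sum_{i\in A}x_i^m\nu_i=-\theta(x_j^m)\tag{2.2}$$
for $0\le m<|A|$. Both sides satisfy the left linear recurrence given by $P_A$, since $\theta$ kills its coefficients. So (2.2) holds for $m=|A|$ as well. The Leibniz rule now gives
$$\sum_{i\in A}x_i^m(x_i\nu_i-\nu_ix_j)=-x_j^m\,\theta x_j\qquad(0\le m<|A|).$$
By i), $x_i\nu_i=\nu_ix_j$ for $i\ne j$. So we may define $\varphi_{ij}(e)=\nu_i$. The cases $m=0,1$ of (2.2) give $\theta x_j=\sum_{i\ne j}(x_j-x_i)\nu_i$. Thus the required formula holds on the generators.

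(b) By Lemma 2.2.1, these $\Delta_{ij}$ kill $F_{\mathcal T}$. The converse follows from (a) and Lemma 1.1.1.

(c) Let $P_A\in F_{\mathcal T}[t]$. By (b) and Lemma 2.2.1, $U_j\subseteq A$ for every $j\in A$. So $A$ is open. ∎

**Example.** Let $n\ge2$ and $s=x_1+\dots+x_n$. Then $\Delta_{12}s=(x_2-x_1)e\ne0$, so $s\notin K$. By Corollary 2.1.2, the sum of the roots satisfies no equation over $K$.

### 2.3. Proof of the correspondence theorem

The main step is the following.

**Proposition 2.3.1.** *Let $K\subseteq E\subseteq F$ and $f\in F$. If $\Delta_jf\in E\otimes F$ for all $j$, then $f\in F_{\mathcal T(E)}$.*

*Proof.* Fix $j$, and let $U_j$ refer to the topology $\mathcal T(E)$. The monic generator of the left ideal $\{Q\in E[t]\mid Q(x_j)=0\}$ is a right divisor of $P_{U_j}$. By ii) it equals $P_A$ for an open set $A$ with $j\in A\subseteq U_j$. So it is $P_{U_j}$.

The finitely many right tensor factors of $\Delta_jf$ generate a torsion-free left $k[x_j]$-module. This module is free; let $(b_s)$ be a basis. Then
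$$\Delta_jf=\sum_{s,m}q_{sm}\otimes x_j^mb_s,\qquad Q_s=\sum_mq_{sm}t^m\in E[t].$$
Hence $\Delta_{ij}f=\sum_sQ_s(x_i)\,e\,b_s$. The $b_s$ are independent over $k(x_j)$, so this vanishes if and only if all $Q_s(x_i)$ vanish.

Since $\Delta_{jj}=0$, we have $Q_s(x_j)=0$ for all $s$. Therefore $Q_s\in E[t]P_{U_j}$, and $Q_s(x_i)=0$ for all $i\in U_j$. Thus $\Delta_{ij}f=0$ for these $i$, and Proposition 2.2.2(b) applies. ∎

*Proof of Theorem 2.1.1.* Formula (2.1) shows that
$$\Delta_jF_{\mathcal T}\subseteq F_{\mathcal T}\otimes F\tag{2.3}$$
for every topology. In particular $\Delta_jK\subseteq K\otimes F$.

(a) ⇒ (b). Lemma 1.2.3 gives $\Delta_jE\subseteq E\otimes F$. By Proposition 2.3.1, $E=F_{\mathcal T(E)}$.

(b) ⇒ (c). For each set $U$ among the $U_j$, let $U^-$ be the union of the $U_i$ properly contained in $U$. The sets $U\setminus U^-=\{j\mid U_j=U\}$ partition $[n]$. Write $P_U=R_UP_{U^-}$. The monic polynomials $R_U\in F_{\mathcal T}[t]$ have $n$ non-leading coefficients in all. Let $E_0$ be the subfield they generate. Since $\mathcal T(E_0)$ is closed under unions, induction on $|U|$ shows that it contains every $U$, and hence every open set. So $E_0=F_{\mathcal T}$.

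(c) ⇒ (d) ⇒ (a). A bimodule map $T_{ij}\to\Gamma$ is zero, because $e$ is annihilated by the nonzero element $x_i\otimes1-1\otimes x_j$. By Proposition 2.2.2(a), the restriction $\operatorname{Der}(F,\Gamma)\to\operatorname{Der}(K,\Gamma)$ is injective. Its source has dimension $n$ and its target has dimension at most $n$, so it is bijective. Hence $\operatorname{Der}(E,\Gamma)\to\operatorname{Der}(K,\Gamma)$ is onto for every intermediate $E$, and $\operatorname{rk}E\ge n$. Thus (c) implies (d). Under (d) the last map is bijective, which gives (a) since $E\otimes E\subseteq\Gamma$.

The bijection follows from Proposition 2.2.2(c). Finally, let $E=F_{\mathcal T_1}\cap F_{\mathcal T_2}$. By (2.3), $\Delta_jE\subseteq E\otimes F$. Hence $E=F_{\mathcal T(E)}$, and $\mathcal T(E)=\mathcal T_1\cap\mathcal T_2$. ∎

### 2.4. Rationally closed subalgebras of the algebra of pseudo-roots

Let $\hat Q_n\subseteq F$ be the algebra generated by all $x_{A,i}$, or equivalently by the coefficients of all $P_A$. It is the image of $Q_n$ in $F$. The injectivity of $Q_n\to\hat Q_n$ [GRW, Conjecture 2.3.4] is a separate question, which is neither used nor proved here.

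**Theorem 2.4.1.** *An element of $\hat Q_n$ which is a rational function of $y_1,\dots,y_n$ is a polynomial in $y_1,\dots,y_n$.*

By symmetry the same holds for every factorization of $P$ into monic linear factors. We first prove a lemma.

**Lemma 2.4.2.** *The elements $dy_l$ are independent over $F^e$. If $f\in\hat Q_n$ and $df=\sum J_l\cdot dy_l$, then $J_l\in\hat Q_n\otimes\hat Q_n$ for all $l$.*

*Proof.* *Step 1: left factors.* A linear change over $k$ lets us replace the $y_l$ by $r_l=y_1+\dots+y_l$. The element $-r_l$ is the coefficient of $t^{l-1}$ in $P_{[l]}$. Let $M$ be $0$ or $\hat Q_n$, and suppose that $df=\sum J_l\cdot dr_l$ with $f\in M$. We show that all $J_l$ lie in $M\otimes F$.

By Lemma 2.2.1, $\Delta_j\hat Q_n\subseteq\hat Q_n\otimes F$ and $\Delta_jr_l=0$ for $l<j$. So
$$\sum_{l\ge j}J_l\cdot\Delta_jr_l=\Delta_jf\in M\otimes F.$$
By descending induction assume that $J_l\in M\otimes F$ for $l>j$. Then $J_j\cdot\Delta_jr_j\in M\otimes F$. Here $\Delta_jr_j=-\sum p_l\otimes x_j^lw$, where $P_{[j]}=\sum p_lt^l$ and $w\ne0$.

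Write the image of $J_j\cdot(1\otimes w)$ in $(F/M)\otimes F$ as $\sum c_{sm}\otimes x_j^mb_s$, with the $b_s$ left independent over $k(x_j)$. The preceding inclusion says that
$$\Big(\sum_mc_{sm}t^m\Big)P_{[j]}(t)=0\qquad\text{for all }s$$
in the right $\hat Q_n[t]$-module $(F/M)[t]$. As $P_{[j]}$ is monic, all $c_{sm}$ vanish. Thus $J_j\in M\otimes F$. The case $M=0$ proves the independence of the $dy_l$.

*Step 2: right factors.* Step 1, Lemma 2.2.1 and facts i)–iii) use only that the $x_i$ are transcendental over $k$ and pairwise nonconjugate, and that the $dx_i$ form a basis of $\Omega$. We apply them in $F^{op}$ to the left roots $\tilde x_i=x_{[n]\setminus i,i}$, which are conjugate to the $x_i$. This is the left–right symmetry of [GRW, Section 1.1].

Define $\tilde P_A$ by $P=\tilde P_AP_{[n]\setminus A}$. It is monic of degree $|A|$ and left divisible by $t-\tilde x_i$ for $i\in A$. So it is the polynomial attached to $A$ by the $\tilde x_i$ in $F^{op}$, and its coefficients lie in the subfield they generate. Since $\tilde P_{[n]}=\tilde P_{[n]\setminus i}(t-x_i)$, this subfield is $F$. The $d\tilde x_i$ therefore generate $\Omega\cong(F^e)^n$, and they form a basis because $F^e$ embeds in a skew-field.

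We have $\tilde P_{A\cup i}=\tilde P_A(t-x_{[n]\setminus(A\cup i),i})$. So the algebra of pseudo-roots is unchanged, and the ordering $n,\dots,1$ gives the pseudo-roots $y_n,\dots,y_1$. Step 1 in $F^{op}$ yields $J_l\in F\otimes\hat Q_n$. Together the two steps prove the lemma. ∎

*Proof of Theorem 2.4.1.* Call an element of $F\subseteq k((G))$ homogeneous of degree $m$ if all words in its support have exponent sum $m$. Products and inverses of homogeneous elements are homogeneous. By iii) and induction, every $x_{A,i}$ has degree $1$. So $\hat Q_n$ is graded, with $k$ in degree $0$.

Let $R$ be the algebra and $E$ the subfield generated by the $y_l$. Let $f\in E\cap\hat Q_n$ have highest degree $m\ge1$, and assume the theorem in lower degrees. Write $df=\sum J_l\cdot dy_l$ with $J_l\in E\otimes E$. By Lemma 2.4.2, $J_l\in\hat Q_n\otimes\hat Q_n$. The components of the $J_l$ of any total degree at least $m$ give a relation among the $dy_l$, so they vanish.

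Thus both tensor factors of each $J_l$ can be taken in $E\cap\hat Q_n$ and of degree less than $m$. By induction they lie in $R$. Hence $f\otimes1-1\otimes f\in R\otimes R$, and $f\in R$. ∎

## 3. The Galois correspondence for differential polynomials

### 3.1. Galois algebras

Now let $F$ be the free skew-field on the symbols $\phi_j^{(m)}$, $1\le j\le n$, $m\ge0$. It has a derivation $Df=f'$ with $D\phi_j^{(m)}=\phi_j^{(m+1)}$, which we extend to $F\otimes F$ by the Leibniz rule.

The *order* of $f\notin k$ is the largest $m$ such that some $d\phi_j^{(m)}$ occurs in $df$. Since $d(f')=(df)'$, differentiation raises the order by one. In particular the constants of $F$ are $k$.

Let $V=\bigoplus k\phi_j$ and let $U\subseteq V$ be a subspace. The Wronski matrix of a basis of $U$ specializes to the identity matrix, so it is full and hence invertible. There is therefore a unique monic $L_U\in F[D]$ of order $\dim U$ that kills $U$, and it right divides every operator that kills $U$. Put
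$$L=L_V=D^n+a_1D^{n-1}+\dots+a_n,$$
and let $K$ be the differential subfield generated by the $a_i$. The Wronski matrix $\Phi=(\phi_j^{(m)})_{0\le m<n,\,j}$ satisfies $\Phi'=C\Phi$ with $C\in M_n(K)$. Its entries generate $F$ over $K$ as a skew-field.

For a differential subfield $E\supseteq K$, define the *Galois algebra* $\operatorname{Gal}(F/E)$ as the set of $g\in\operatorname{End}V$ such that, for all $R_j\in E[D]$,
$$\sum_jR_j\phi_j\in E\quad\Longrightarrow\quad\sum_jR_j(g\phi_j)=0.\tag{3.1}$$
In other words, $1+g$ preserves all inhomogeneous linear differential equations over $E$ satisfied by the $\phi_j$. The conclusion of (3.1) is again a relation of the form of its hypothesis, so $\operatorname{Gal}(F/E)$ is closed under products. By a *subalgebra* we mean any subspace closed under products.

For $g\in\operatorname{End}V$ let $\Delta_g:F\to F\otimes F$ be the derivation with
$$\Delta_g\,v^{(m)}=(gv)^{(m)}\otimes1\qquad(v\in V).$$
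It commutes with $D$, as one checks on generators. If $gU\subseteq U$, then $\Delta_g$ kills the coefficients of $L_U$: apply it to the equations $L_Uv=0$ and invert the Wronski matrix. So for every subalgebra $A$ we have a differential subfield
$$F^A=\bigcap_{g\in A}\ker\Delta_g\supseteq K.$$

Let $\mathcal N_E$ be the free $E$-bimodule on $\zeta,\zeta',\zeta'',\dots$, with the evident action of $D$. The order of a nonzero element of $\mathcal N_E$ is the largest $m$ for which $\zeta^{(m)}$ occurs, and $D$ raises it by one. We call $E$ *differentially algebraic* over $K$ if every derivation $E\to\mathcal N_E$ that commutes with $D$ and vanishes on $K$ is zero.

This holds if $E$ is differentially generated over $K$ by a solution $f$ of a nontrivial differential polynomial equation. Indeed, the proof of Proposition 1.2.2(b) gives $\sum J_m\cdot(\theta f)^{(m)}=0$ with some $J_m\ne0$, and the terms of highest order force $\theta f=0$.

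**Theorem 3.1.1.** *For a differential subfield $E$ with $K\subseteq E\subseteq F$, the following conditions are equivalent:*

*(a) $E$ is differentially algebraic over $K$;*

*(b) $E=F^A$ for a subalgebra $A\subseteq\operatorname{End}V$;*

*(c) $E$ is finitely generated over $K$ as a skew-field.*

*If $k$ is algebraically closed, they are also equivalent to:*

*(d) $E$ is generated over $k$ by $n$ elements and their derivatives.*

*The maps $E\mapsto\operatorname{Gal}(F/E)$ and $A\mapsto F^A$ are mutually inverse, inclusion-reversing bijections between these subfields and the subalgebras of $\operatorname{End}V$.*

The proof occupies Sections 3.2–3.4.

**Example.** Let $n=2$ and $f_j=\phi_j'\phi_j^{-1}$. Define $\varepsilon\in\operatorname{End}V$ by $\varepsilon\phi_1=0$, $\varepsilon\phi_2=\phi_1$. The construction of Section 3.4 gives the following generators.

| Subalgebra $A$ | Differential generators of $F^A$ |
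|---|---|
| $0$ | $\phi_1,\ \phi_2$ |
| scalars | $f_1,\ \phi_2\phi_1^{-1}$ |
| diagonal matrices | $f_1,\ f_2$ |
| $k+k\varepsilon$ | $f_1,\ (\phi_2'-f_1\phi_2)\phi_1^{-1}$ |
| upper triangular matrices | $f_1,\ b$, where $L=(D-b)(D-f_1)$ |
| all matrices | $a_1,\ a_2$ |

### 3.2. Linear relations among the solutions

Identify $g$ with its matrix, so that the Wronski matrix of $g\phi_1,\dots,g\phi_n$ is $\Phi g$. For a subalgebra $A$ consider the right $F$-subspace
$$\Sigma_A=(1,\Phi)F+\sum_{g\in A}(0,\Phi g)F\ \subseteq\ F\oplus M_n(F).$$
Note that $(0,\Phi g)\in\Sigma_A$ if and only if $g\in A$. Let $K_A$ be the skew-field generated by $K$ and the entries of the reduced echelon basis of $\Sigma_A$. Then $\Sigma_A$ is the zero set of a system of linear forms with left coefficients in $K_A$.

**Lemma 3.2.1.** *Let $E\supseteq K$ be a differential subfield and let $A=\operatorname{Gal}(F/E)$. Let $\mathcal R$ be the space of linear forms with left coefficients in $E$ that vanish at $(1,\Phi)$. Then the zero set of $\mathcal R$ is $\Sigma_A$. Hence $K_A\subseteq E$, and $\mathcal R$ is spanned by forms over $K_A$.*

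*Proof.* Let $\Sigma$ be the zero set. For $\rho\in\mathcal R$ put $\rho^*(z,Z)=\rho'(z,Z)+\rho(0,CZ)$, where $\rho'$ is obtained by differentiating the coefficients. Differentiating $\rho(1,\Phi)=0$ gives $\rho^*\in\mathcal R$. The identity
$$\big(\rho(z,Z)\big)'=\rho^*(z,Z)+\rho(z',Z'-CZ)$$
shows that $\Sigma$ is stable under $(z,Z)\mapsto(z',Z'-CZ)$.

In the coordinates $(z,\Phi^{-1}Z)$ this operator is entrywise differentiation. Take the reduced echelon basis of $\Sigma$ in these coordinates. The derivative of a basis vector lies in $\Sigma$ and has zero pivot entries, so it is zero. Thus $\Sigma$ is spanned by vectors $(c,\Phi g)$ with $c\in k$ and $g\in M_n(k)$.

The space $\Sigma$ contains $(1,\Phi)$. It contains $(0,\Phi g)$ exactly when $g\in A$, since the operators in (3.1) may be reduced modulo $L$. So $\Sigma=\Sigma_A$. ∎

**Lemma 3.2.2.** *Let $A$ be a subalgebra with basis $(g_\alpha)$. Then $F^A=K_A$ and*
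$$A=\{g\mid\Delta_gF^A=0\}=\operatorname{Gal}(F/F^A).\tag{3.2}$$
*Every derivation $\theta:F\to N$ vanishing on $F^A$ has the form*
$$\theta f=\sum_\alpha\Delta_{g_\alpha}f\cdot\omega_\alpha,\qquad\omega_\alpha\in N.\tag{3.3}$$

*Proof.* For $g,h\in A$ we have $\Delta_h(1,\Phi)=(0,\Phi h)\otimes1$ and $\Delta_h(0,\Phi g)=(0,\Phi hg)\otimes1$. Hence $\Delta_h\Sigma_A\subseteq\Sigma_A\otimes F$. Looking at pivot entries, we see that $\Delta_h$ kills the reduced echelon basis. So $K_A\subseteq F^A$.

Let $\theta$ vanish on $K_A$. Apply it to the equations of $\Sigma_A$ evaluated at $(1,\Phi)$. This gives $(0,\theta\Phi)\in\Sigma_A\otimes_FN$, that is, $\theta\Phi=\sum\Phi g_\alpha\omega_\alpha$. Thus (3.3) holds on $K$ and on the entries of $\Phi$, and hence on $F$. In particular $\theta$ kills $F^A$, and Lemma 1.1.1 gives $F^A=K_A$.

If $\Delta_g$ kills $F^A$, applying it to a relation as in (3.1) shows that $g\in\operatorname{Gal}(F/F^A)$. If $g\in\operatorname{Gal}(F/F^A)$, then $(0,\Phi g)$ satisfies the equations of $\Sigma_A$, since they have coefficients in $F^A$. So $g\in A$. This proves (3.2). ∎

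The two lemmas imply that, for every differential subfield $E\supseteq K$,
$$F^{\operatorname{Gal}(F/E)}\subseteq E.\tag{3.4}$$

### 3.3. Proof of the correspondence theorem

(a) ⇒ (b). Consider the derivation
$$\bar d:E\to\Omega\Big/\sum_{j,m}(E\otimes F)\cdot d\phi_j^{(m)}=\bigoplus_{j,m}(F/E)\otimes F.$$
It commutes with $D$. It vanishes on $K$, because $dC=(d\Phi'-C\,d\Phi)\Phi^{-1}$.

Choose a basis $(\zeta_\alpha)$ of the free $E$-bimodule formed by the summands with $m=0$. Then $\zeta_\alpha^{(m)}$ is the copy of $\zeta_\alpha$ in the summands of index $m$, plus terms of smaller index. So the $\zeta_\alpha^{(m)}$ form a basis of the target, which is therefore a direct sum of copies of $\mathcal N_E$. By (a), $\bar d=0$.

Thus the frame with all $S_x=k$ carries $E$. Let $A=\operatorname{Gal}(F/E)$. The space $K_A\bar S$ is spanned by $1$ and the entries of $\Phi$. By Lemma 3.2.1, the map $E\otimes_{K_A}K_A\bar S\to F$ is injective. Proposition 1.3.2 gives $E=K_A=F^A$. Together with (3.2) and the next two implications, this also proves the bijection.

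(b) ⇒ (c). This follows from $F^A=K_A$.

(c) ⇒ (a). Let $\theta:E\to\mathcal N_E$ commute with $D$ and vanish on $K$. By (c) its values have bounded order. They form a $D$-stable set, so they are zero.

(d) ⇒ (a). Let $z_1,\dots,z_n$ be differential generators of $E$, and let $E_m$ be generated by their derivatives of order at most $m$. Then $\operatorname{rk}E_m\le n(m+1)$. Choose $c$ with $a_1,\dots,a_n\in E_c$, and let $m\ge c$.

The elements $a_i^{(l)}$, $l\le m-c$, together with the entries of $\Phi$, generate the same subfield as the $\phi_j^{(l)}$, $l\le m-c+n$. The two generating sets have the same size. Hence the values of a derivation $F\to\Gamma$ on these $a_i^{(l)}$ can be prescribed arbitrarily.

Suppose that $\theta=\sum_l\theta_l\cdot\zeta^{(l)}$ violates (a). Then some $\theta z_i$ is nonzero, say of order $p$. Evaluation on $z_i,\dots,z_i^{(m)}$ gives a triangular matrix with nonzero diagonal, so $\theta_p,\dots,\theta_{p+m}$ are independent in $\operatorname{Der}(E_m,\Gamma)$. They vanish on $K\cap E_m$. Consequently
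$$n(m+1)\ge n(m-c+1)+(m+1),$$
which is false for large $m$.

It remains to prove (b) ⇒ (d).

### 3.4. Generalized Miura variables

Let $Y$ be a finite-dimensional $A$-module, that is, a unital module over the algebra $A^+=k\oplus A$ obtained by adjoining a unit. A *covariant* is a linear map $\psi:Y\to F$ with $\Delta_g\psi(y)=\psi(gy)\otimes1$ for all $g\in A$ and $y\in Y$. The covariants form a left $F^A$-space $\operatorname{Cov}(Y)$, stable under $D$.

**Lemma 3.4.1.** *The map $F\otimes_{F^A}\operatorname{Cov}(Y)\to\operatorname{Hom}_k(Y,F)$ is bijective. Every covariant on a submodule of $Y$ extends to $Y$.*

*Proof.* Suppose that $\sum c_i\psi_i=0$, $c_1=1$, is a shortest relation over $F$ among covariants independent over $F^A$. Applying $\Delta_g$ gives $\sum_{i>1}(\Delta_gc_i)\psi_i=0$. Expanding the left tensor factors in a $k$-basis produces shorter relations, so $\Delta_gc_i=0$. Then all $c_i$ lie in $F^A$, a contradiction. Hence the map is injective, and $\dim\operatorname{Cov}(Y)\le\dim Y$.

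Equality holds for $V$, which has the covariants $v\mapsto v^{(m)}$. It holds for $k$ with zero action, and for direct sums of these modules. If it holds for $Y$, and $Y_0\subseteq Y$ is a submodule, consider the exact sequence
$$0\to\operatorname{Cov}(Y/Y_0)\to\operatorname{Cov}(Y)\to\operatorname{Cov}(Y_0).$$
Counting dimensions gives equality for $Y_0$ and $Y/Y_0$, and shows that the last map is onto. Finally, $A^+$ embeds in $k\oplus V^n$, and every $Y$ is a quotient of a sum of copies of $A^+$. ∎

*Proof of (b) ⇒ (d).* Let $k$ be algebraically closed. We use induction on $n$, starting from $n=0$. Let $V_0$ be a maximal proper $A$-submodule of $V$, of codimension $r$. It generates a free differential subfield $F_0$. Let $A_0$ be the image of $A$ in $\operatorname{End}V_0$. By induction, $E_0=F_0^{A_0}\subseteq F^A$ has $n-r$ differential generators.

The kernel $I$ of $A\to A_0$ lies in $\operatorname{Hom}(V/V_0,V)$. By Burnside's theorem, $A^+$ maps onto $\operatorname{End}(V/V_0)$. Since $I$ is an ideal, it follows that $I=\operatorname{Hom}(V/V_0,U)$ for an $A$-submodule $U\subseteq V$. We choose $c_1,\dots,c_r\in F^A$ as follows.

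*Case 1: $U\not\subseteq V_0$.* Then $U+V_0=V$, and $L_U=RL_{U\cap V_0}$ with $R\in F^A[D]$ monic of order $r$. Let the $c_i$ be the non-leading coefficients of $R$. Note that $L_{U\cap V_0}\in E_0[D]$ and $L_UV=L_UV_0$.

*Case 2: $U\subseteq V_0$.* Then $L_U\in E_0[D]$, and $V/U$ and $V/V_0$ are $A_0$-modules. By Lemma 3.4.1 for $A_0$, the covariant $L_U:V_0/U\to F_0$ extends to a covariant $\psi:V/U\to F_0$. Let $\chi_1,\dots,\chi_r$ be a basis of the covariants $V/V_0\to F_0$. By the same lemma, they also form a basis of the $A$-covariants $V/V_0\to F$. The difference $L_U-\psi$ is such a covariant. Define the $c_i$ by $L_U-\psi=\sum c_i\chi_i$.

Let $E_1\subseteq F^A$ be the differential subfield generated by $E_0$ and the $c_i$. Let $E_2$ be generated by $E_1$ and $F_0$. In both cases $L_U\in E_2[D]$ and $L_UV\subseteq E_2$.

The space $L_UV$ has dimension $n-\dim U$, so it is killed by a monic operator over $E_2$ of at most that order. The product of this operator with $L_U$ must be $L$. Thus $K\subseteq E_2$. By (3.1), every $g\in\operatorname{Gal}(F/E_2)$ satisfies $gV_0=0$ and $L_U(gV)=0$. Hence $g\in I\subseteq A$. By (3.4), $F^A\subseteq E_2$.

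Now let $\theta:F\to N$ be a derivation vanishing on $E_1$. By (3.3) for $F_0$, its restriction to $F_0$ agrees with $\theta_1:f\mapsto\sum\Delta_{g_\alpha}f\cdot\omega_\alpha$ for suitable $g_\alpha\in A$ and $\omega_\alpha\in N$. The derivation $\theta_1$ kills $F^A$. The difference $\theta-\theta_1$ kills $F_0$ and $E_1$, hence $E_2$, hence $F^A$. So $\theta$ kills $F^A$. By Lemma 1.1.1, $F^A=E_1$, and $E_1$ has $n$ differential generators. Theorem 3.1.1 is proved. ∎

### 3.5. Ideals and normal extensions

**Theorem 3.5.1.** *Let $A\subseteq B$ be subalgebras of $\operatorname{End}V$. Then $A$ is a two-sided ideal of $B$ if and only if $F^A$ is generated over $F^B$ by the entries of an invertible matrix $Z$ such that $Z'Z^{-1}$ has entries in $F^B$.*

*Proof.* Let $A$ be an ideal. The $B$-module $Y=B^+/A$ has annihilator $A$ in $B$. Let $Z$ be the matrix whose rows are the values of a basis of $\operatorname{Cov}(Y)$ on a basis of $Y$. By Lemma 3.4.1, $Z$ is invertible. Since $\operatorname{Cov}(Y)$ is $D$-stable, $Z'Z^{-1}$ has entries in $F^B$. So $F^B(Z)$ satisfies condition (c) of Theorem 3.1.1. By (3.2), its Galois algebra is $\{g\in B\mid\Delta_gZ=0\}=A$.

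Conversely, let $Z$ be given. For $g\in B$, the entries of $Z^{-1}\Delta_gZ$ are constants of $F\otimes F$. In a shortest expression of a constant tensor, the left factors span a finite-dimensional $D$-stable $k$-space, and so do the right factors. Since $D$ raises order, both spaces lie in $k$. Hence $\Delta_gZ=Z\pi(g)\otimes1$, where $\pi$ is a linear map from $B$ to matrices over $k$.

Put $\iota(a\otimes b)=a\otimes1\otimes b$. Then
$$(\Delta_g\otimes1)\Delta_h-(1\otimes\Delta_h)\Delta_g=\iota\,\Delta_{gh},$$
since both sides are derivations that agree on the generators. Applying this to $Z$ gives $\pi(g)\pi(h)=\pi(gh)$. By (3.2), $A=\ker\pi$, which is an ideal. ∎
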